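\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\Om{\Omega}
\def\e{\varepsilon}
\def\s{\sigma}
\def\k{\kappa}
\def\ii{\mathrm{i}}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wei, Winter and Yang on polygonal spike clusters for the two-dimensional Gierer-Meinhardt system with a precursor and two small diffusivities. For every $k\ge2$ there is a steady state with $k$ spikes at the vertices of a regular polygon which shrinks to a nondegenerate minimum of the precursor. It is linearly stable for $k=2,3$ and unstable for $k\ge5$. The same argument shows that the square is stable, a case which had been left open, and it needs no smallness of the relaxation time of the inhibitor.

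The cluster is built from one exact radial profile. Every error is then quadratic in the force between the spikes, and a single reduction treats all eigenvalues at once.
\end{abstract}

\title[Polygonal spike clusters: a short proof]{Polygonal spike clusters for the precursor Gierer-Meinhardt system in $\R^2$: a short proof of existence and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Turing \cite{t} observed that substances which react and diffuse at different rates can organise themselves into spatial patterns. A standard realisation of this mechanism is the activator-inhibitor model of Gierer and Meinhardt \cite{gm}. With a precursor $\mu$, and on a disk $B_R\subset\R^2$, it reads
\begin{equation}\label{GM}
\begin{cases}
A_t=\e^2\Delta A-\mu(y)A+\dfrac{A^2}{H}&\text{in }B_R,\\[2mm]
\tau H_t=D\Delta H-H+A^2&\text{in }B_R,\\[1mm]
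\partial_\nu A=\partial_\nu H=0&\text{on }\partial B_R.
\end{cases}
\end{equation}
Here $\tau\ge0$ is fixed, and we work in the limit
\begin{equation}\label{limit}
\max\Big(\frac{\e}{\sqrt D},\,D\log\frac{\sqrt D}{\e}\Big)\to0 .
\end{equation}

For constant $\mu$, steady states with several spikes were studied in one dimension by Takagi \cite{ta} and Iron-Ward-Wei \cite{iww}, and in two dimensions by Wei-Winter \cite{ww1,ww2}; the book \cite{book} surveys the subject. Polygonal configurations in the plane were constructed by del Pino-Kowalczyk-Wei \cite{dkw}.

Spikes repel each other \cite{ew} and drift towards minima of the precursor \cite{wmhgm}. A balance of these two forces produces a cluster, that is, several spikes with a common limit point. Clusters were obtained in one dimension by Wei-Winter \cite{ww5} and for \eqref{GM} by Wei-Winter-Yang \cite{wwy}. Clusters held together by curvature are treated in \cite{aww1,aww2}, and large hexagonal clusters are analysed asymptotically in \cite{kw}.

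Our purpose is to give a short proof of the two theorems of \cite{wwy}. Let $w$ be the radial solution of
\[
\Delta w-w+w^2=0\ \text{ in }\R^2,\qquad w>0,\qquad w(z)\to0\ \text{ as }|z|\to\infty,
\]
and define $\s$, $\xi$ and $L$ by
\begin{equation}\label{par}
\s=\frac{\e}{\sqrt D},\qquad \xi^{-1}=\frac1{2\pi}\log\frac1\s\int_{\R^2}w^2,\qquad \xi L^{-3/2}e^{-L}=D .
\end{equation}
(The constant $\xi$ of \cite{wwy} differs from this one by a factor $1+o(1)$.) The first theorem concerns existence.

\begin{theorem}\label{th1}
Let $k\ge2$. Let $\mu\in C^3(\overline{B_R})$ be positive and radially symmetric, with $\mu(0)=1$, $\mu'(0)=0$ and $\mu''(0)>0$. If the maximum in \eqref{limit} is small enough, then \eqref{GM} has a positive steady state $(A_\e,H_\e)$ such that
\[
A_\e(y)=\frac{\xi D}{\e^2}\Big(\sum_{j=0}^{k-1}w\Big(\frac y\e-q_j\Big)+o(1)\Big),\qquad
H_\e\big(\e(q_j+z)\big)=\frac{\xi D}{\e^2}\big(1+o(1)\big),
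\]
uniformly in $y\in B_R$ and locally uniformly in $z$. The points $\e q_j$ are the vertices of a regular $k$-gon centred at $0$ with side $\sqrt D\,(L+O(1))$. In particular, $\e q_j\to0$.
\end{theorem}

A rotated cluster is again a steady state, so the linearisation of \eqref{GM} has the eigenvalue $0$. We call the cluster \emph{linearly stable} if this eigenvalue is simple and all others have negative real part. We call it \emph{unstable} if some eigenvalue has positive real part.

\begin{theorem}\label{th2}
Fix any $\tau\ge0$. If the maximum in \eqref{limit} is small enough, then the cluster of Theorem \ref{th1} is linearly stable for $2\le k\le4$ and unstable for $k\ge5$.
\end{theorem}

\begin{remark}
Theorem \ref{th1} is \cite[Theorem 1.1]{wwy}. Theorem \ref{th2} contains \cite[Theorem 1.2]{wwy}, where $\tau$ is small and $k\neq4$. The square is posed as an open problem in \cite[Remark 2]{wwy}, and we know of no later solution. The smallness thresholds in our proof are uniform for bounded $\tau$.
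\end{remark}

The proof in \cite{wwy} starts from copies of $w$. Their error is much larger than the force between the spikes, so the correction has to be split into parts which are estimated separately. Large and small eigenvalues need different arguments, and the matrix governing the small ones is expanded to two orders. Three observations remove these steps.

(i) We replace $w$ by a radial profile $U$ which accounts exactly for the constant part of the surroundings of a spike. The approximate solution, its translation modes and their adjoints then all have residuals $O(\k)$, where $\k$ is the size of the force. The reduced quantities have errors $O(\k^2)$, and $\k^2$ is far below the small eigenvalues. The main terms are evaluated by a mean value formula.

(ii) Apart from translations, the linearised operator is coercive. Hence the Lax-Milgram lemma solves all linear problems, and one $2k\times2k$ matrix detects every eigenvalue in the right half-plane.

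(iii) The reduced Hessian is a graph Laplacian term plus a sum of squares. Its sign can be read off without an expansion.

Several ingredients are borrowed. The Liapunov-Schmidt reduction on polygons follows \cite{dkw,wwy}, and approximate eigenfunctions are found by differentiating the equation as in \cite[Appendix B]{wwy}. Testing against the adjoint kernel of an exact pulse is the usual device for weakly interacting pulses \cite{sa,ei,ew}. The coercivity in (ii) combines Weinstein's inequality \cite{we} with Wei's treatment of the nonlocal eigenvalue problem \cite{w}; we include a proof. The splitting in (iii) is the one into stress and stiffness from rigidity theory \cite{cw}. That a fixed $\tau$ has little effect on planar spikes is also known, see \cite{tww}. Beyond standard elliptic theory and Bessel functions, we quote only the classical properties of $w$ stated in section 2.3.

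Section 2 contains preliminaries. Theorem \ref{th1} is proved in sections 3 and 4, and Theorem \ref{th2} in sections 5 and 6. Section 7 contains some comments.

The constants $C,c>0$ and all $O$- and $o$-terms refer to the limit \eqref{limit} and are uniform in the radius $\rho$ introduced below. We write $O(\e^\infty)$ for a quantity which is $O(\e^p)$ for every $p$. The norm and scalar product of $L^2$ are $\|\cdot\|$ and $\la\cdot,\cdot\ra$. Scalar products with vector fields are taken componentwise.

\section{Preliminaries: Scales, Green's function and the limit operator}

\subsection{Scales and norms}
Put $x=y/\e$ and divide $A$ and $H$ by $\xi D/\e^2$. Let $\Om=B_{R/\e}$, $m(x)=\mu(\e x)$, and let $T=\xi(-\Delta+\s^2)^{-1}$ with Neumann boundary condition. The steady states are the pairs $(A,H)$ with $H=T[A^2]$ and
\begin{equation}\label{S}
S(A):=\Delta A-mA+N(A)=0\ \text{ in }\Om,\qquad \partial_\nu A=0,\qquad N(A):=\frac{A^2}{T[A^2]} .
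\end{equation}
The limit \eqref{limit} says that $\s\to0$ and $L\to\infty$. In particular $D\le e^{-L}$. Set
\[
\delta=\sqrt D\,L\le Le^{-L/2},\qquad \k=\e\delta=\s DL .
\]
Note that $\e\le\delta$, $D\le\delta$ and $\e^2\le\k$. We identify $\R^2$ with $\mathbb C$, put $\zeta=e^{2\pi\ii/k}$, and place the spikes at $q_j=\rho\zeta^j$, $0\le j<k$. The side $s=2\rho\sin(\pi/k)$ ranges over
\begin{equation}\label{window}
|\s s-L|\le C_0,
\end{equation}
where $C_0$ will be fixed in section 4. Thus $\e\rho$ is comparable to $\delta$, and $\e^2\rho$ to $\k$. Since $\log(1/\e)\le C(L+\log(1/\s))=o(s)$, we have $e^{-cs}=O(\e^\infty)$.

Let $\Om_j=\{|x-q_j|<s/3\}$. On $\Om_j$ we always write $x=q_j+z$. With $m_0=\mu(\e\rho)$,
\begin{equation}\label{m}
m=1+o(1),\qquad|\nabla m|\le C\k,\qquad |m-m_0|\le C\k|z|\qquad\text{on }\Om_j .
\end{equation}
Let $\chi$ be a fixed radial cut-off function of $z/s$, equal to $1$ for $|z|\le s/6$ and supported in $|z|<s/3$, such that $\chi$ and $\sqrt{1-\chi^2}$ are smooth. Put $\chi_j=\chi(\cdot-q_j)$. For any other function $u$ on $\R^2$ put $u_j=\chi_j\,u(\cdot-q_j)$. In particular, let
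\[
w_*=\sum_jw_j,\qquad Z_j=(\nabla w)_j .
\]

Fix $\gamma=\frac14\sqrt{\min\mu}\le\frac14$ and $\eta=\gamma/10$, and let $d(x)=\min_j|x-q_j|$. For $b\in\{\gamma,2\gamma\}$ let $L^2_b$ have the norm $\|f\|_b=\|e^{bd}f\|$. Let $X_b$ consist of the $H^2$ functions with $\partial_\nu u=0$ and finite norm $\|u\|_{2,b}=\|u\|_b+\|\nabla u\|_b+\|\nabla^2u\|_b$. Then
\begin{equation}\label{agmon}
|u|\le Ce^{-bd}\|u\|_{2,b},\qquad \|u\|_{2,b}\le C\|(\Delta-m)u\|_b .
\end{equation}
The first bound is Sobolev's inequality on unit disks. The second holds for every weak $H^1$ solution of the Neumann problem: test with $e^{2b\min(d,p)}u$, use $b^2\le\frac14\min\mu$, let $p\to\infty$ and apply local $H^2$ estimates.

All errors caused by cut-offs will be supported in $\{d\ge s/6\}$ and will decay exponentially faster than the weight in use grows. They are therefore $O(\e^\infty)$, and we absorb them without further comment.

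\subsection{Green's function}
Let $K_l$, $I_l$ be the modified Bessel functions. Recall that $K_0(r)=-\log r+O(1)$ as $r\to0$, and $K_l(r)\sim\sqrt{\pi/2r}\,e^{-r}$ as $r\to\infty$. The kernel $G$ of $T$ is positive and symmetric. Write
\[
G(x,x')=\Gamma(x-x')+G^r(x,x'),\qquad \Gamma(z)=\frac{\xi}{2\pi}K_0(\s|z|).
\]
For $|x'|\le R/2\e$ we have
\begin{equation}\label{Gr}
0\le G^r\le C\xi D^2\quad(x\in\Om),\qquad |\nabla^lG^r|\le C\s^lD^2\quad(|x|\le R/2\e,\ l\le2).
\end{equation}
Indeed, in the variables $\s x,\s x'$ the disk has radius $R'=R/\sqrt D$, and $G^r/\xi$ solves $\Delta u=u$. Its Neumann data are nonnegative and, together with their derivatives in $\s x'$, are $O(e^{-R'/2})=O(D^2)$. Comparison with multiples of $I_0(\s|x|)/I_1(R')$ and interior estimates give \eqref{Gr}.

On $\Om_i\times\Om_j$ define the interaction kernel by $J_{ii}=G^r$ and $J_{ij}=G$ for $i\ne j$. It solves $\Delta u=\s^2u$ in each variable. For $x=q_i+z$, $x'=q_j+z'$ and $i\neq j$ we have $|x-x'|\ge\max(s/3,\,s-|z|-|z'|)$. Since $\xi L^{-1/2}e^{-L}=DL$, it follows that for all $i,j$
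\begin{equation}\label{J}
|J_{ij}|\le CDL\,e^{\s(|z|+|z'|)},\qquad |\nabla J_{ij}|\le C\k\,e^{\s(|z|+|z'|)} .
\end{equation}
By symmetry, $\theta=\sum_jJ_{ij}(q_i,q_j)$ does not depend on $i$, and $0\le\theta\le CDL=o(1)$.

Freezing the surroundings of one spike at their central values gives the \emph{planar problem}
\begin{equation}\label{S0}
S_0(u):=\Delta u-m_0u+\frac{u^2}{T_0[u^2]}=0\ \text{ in }\R^2,\qquad T_0f=\Gamma*f+\theta\int_{\R^2}f .
\end{equation}
It is invariant under translations, rotations and reflections. The estimates \eqref{agmon} and Lemmas \ref{leT}, \ref{leN} and \ref{leLS} hold for both \eqref{S} and \eqref{S0}. For the latter, read $\Om=\R^2$, $m=m_0$, $T=T_0$ and $J_{00}=\theta$, with a single centre $q_0=0$.

\begin{lemma}\label{leT}
We have $\|Tf\|_{L^\infty}\le C\|f\|_b$, and on $\Om_i$
\begin{align}
Tf(x)&=\int_{\Om_i}\Gamma(x-x')f(x')\,dx'+\sum_jJ_{ij}(q_i,q_j)\int_{\Om_j}f+O(\k e^{\eta|z|})\|f\|_b\label{T1}\\
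&=\|w\|^{-2}\int_{\Om_i}f+o(1)\,e^{\eta|z|}\|f\|_b .\label{T2}
\end{align}
If $u\ge c$ on the unit disks about the $q_j$, then $T[u^2]\ge ce^{-\eta d}$ in $\Om$.
\end{lemma}

\begin{proof}
From $|K_0(\s r)-\log(1/\s)|\le C+|\log r|$ and the monotonicity of $K_0$ we get
\[
\big|\Gamma(z)-\|w\|^{-2}\big|\le C\xi\big(1+\big|\log|z|\big|\big),\qquad 0<\Gamma(z)\le C\big(1+\log^+(1/|z|)\big).
\]
In the disk, $\|T\|_{L^2\to H^2}\le C\s^{-2}$, so the part of $f$ outside $\bigcup\Om_j$ contributes $O(\e^\infty)\|f\|_b$. In the plane this follows from the bound on $\Gamma$. The first three claims now follow from these bounds, \eqref{Gr} and \eqref{J}.

Finally, $T[u^2]\ge c\,\xi K_0(\s(d+1))$ because $G^r\ge0$ and $\theta\ge0$. For $r\le\s^{-1/2}$ we have $\xi K_0(\s r)\ge c$. For $r\ge\s^{-1/2}$ we have $\xi K_0(\s r)\ge c\,\xi e^{-2\s r}\ge ce^{-\eta r}$.
\end{proof}

\subsection{The limit operator}
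We use the following classical facts \cite{gnn,k,cgnt}. The function $w$ is unique, and it and its derivatives are $O(e^{-|z|})$. The operator $\cL_0=\Delta-1+2w$ on $L^2(\R^2)$ has exactly one positive eigenvalue, which is simple. Its kernel is spanned by $\partial_1w,\partial_2w$, and the rest of its spectrum is negative. Let
\[
\cL_\infty\phi=\cL_0\phi-2\|w\|^{-2}\la\phi,w\ra\,w^2 .
\]
Both $\cL_\infty$ and its adjoint annihilate $\nabla w$.

\begin{lemma}\label{leC}
For complex $\phi\in H^1(\R^2)$ we have $-\re\la\cL_\infty\phi,\phi\ra\ge c\|\phi\|_{H^1}^2-C|\la\phi,\nabla w\ra|^2$.
\end{lemma}

\begin{proof}
The function $v=w+\frac12z\cdot\nabla w$ satisfies $\cL_0v=w$ and $\la\cL_0v,v\ra=\frac12\|w\|^2>0$. Let $\phi'\ne0$ be orthogonal to $w$ and $\nabla w$. Then $v,\phi',\partial_1w,\partial_2w$ are linearly independent and mutually orthogonal for the form of $\cL_0$. This form cannot be nonnegative on a space of dimension four, so $\la\cL_0\phi',\phi'\ra<0$. As $\int w|\phi'|^2$ is weakly continuous on $H^1$, we even have $\la\cL_0\phi',\phi'\ra\le-c\|\phi'\|_{H^1}^2$.

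It suffices to treat $\phi\perp\nabla w$. Write $\phi=\phi'+pw$ with $\phi'\perp w$. Since $\cL_0w=w^2$, we have $\cL_\infty\phi=\cL_0(\phi'-pw)$. The cross terms in $\la\cL_0(\phi'-pw),\phi'+pw\ra$ have purely imaginary sum. Hence
\[
\re\la\cL_\infty\phi,\phi\ra=\la\cL_0\phi',\phi'\ra-|p|^2\int w^3\le-c\|\phi\|_{H^1}^2 .\qedhere
\]
\end{proof}

\section{Existence I: The radial profile and the reduction}
We prove one reduction lemma and use it twice, first for the planar problem and then in the disk. The derivative of $N$ is compared with the model operator
\[
N_*\phi=\sum_j\big(2w_j\phi-2\|w\|^{-2}\la\phi,w_j\ra w_j^2\big),\qquad \cL_*=\Delta-m+N_* .
\]

\begin{lemma}\label{leN}
For $u$ in a small ball of fixed radius about $w_*$ in $X_b$, the operator $N'(u)$ is bounded and depends Lipschitz continuously on $u$, with uniform constants, and $N'(w_*)=N_*+o(1)$. These statements hold in the operator norms of both $L^2$ and $L^2_b$. Moreover,
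\begin{equation}\label{coer}
-\re\la\cL_*\phi,\phi\ra\ge c\|\phi\|_{H^1}^2-C\sum_j|\la\phi,Z_j\ra|^2\qquad(\phi\in H^1(\Om)).
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
N'(u)\phi=\frac{2u}{T[u^2]}\,\phi-\frac{2u^2}{T[u^2]^2}\,T[u\phi].
\]
By \eqref{agmon} and Lemma \ref{leT}, $|u|\le Ce^{-bd}$, $1/T[u^2]\le Ce^{\eta d}$ and $|T[u\phi]|\le C\|\phi\|$. So the first coefficient is bounded in $L^\infty$ and the second in $L^2_b$. The same holds for their derivatives with respect to $u$, which cost only one more factor $e^{\eta d}$. By \eqref{T2}, on $\Om_j$ we have $T[w_*^2]=1+o(1)e^{\eta|z|}$ and $T[w_*\phi]=\|w\|^{-2}\la\phi,w_j\ra+o(1)e^{\eta|z|}\|\phi\|$. Hence $N'(w_*)=N_*+o(1)$.

For \eqref{coer}, put $\chi_\infty=(1-\sum\chi_j^2)^{1/2}$ and $\phi^j=(\chi_j\phi)(q_j+\cdot)$. Then
\[
\|\nabla\phi\|^2=\sum_j\|\nabla\phi^j\|^2+\|\nabla(\chi_\infty\phi)\|^2+O(s^{-2})\|\phi\|^2 .
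\]
Using \eqref{m} on $\Om_j$ and $m\ge\min\mu$ elsewhere, we obtain
\[
-\re\la\cL_*\phi,\phi\ra\ge-\sum_j\re\la\cL_\infty\phi^j,\phi^j\ra+c\|\chi_\infty\phi\|_{H^1}^2-o(1)\|\phi\|^2 .
\]
Now apply Lemma \ref{leC}, noting that $\la\phi^j,\nabla w\ra=\la\phi,Z_j\ra$.
\end{proof}

Clearly \eqref{coer} persists if $\cL_*$ is replaced by its adjoint, or if $\cL_*$ and $Z_j$ are changed by $o(1)$ in the operator norm and in the norm of $L^2$, respectively.

\begin{lemma}\label{leLS}
Suppose that $\|W-w_*\|_{2,b}+\|S(W)\|_b=o(1)$. In a small ball of fixed radius in $X_b$ there is a unique $\phi$, orthogonal to all $Z_j$, such that
\[
S(W+\phi)=\sum_j\mathbf c_j\cdot Z_j\quad\text{for some }\mathbf c_j\in\R^2 .
\]
It satisfies $\|\phi\|_{2,b}\le C\|S(W)\|_b$, and it depends continuously on $\rho$ if $W$ does.
\end{lemma}

\begin{proof}
Let $f\in L^2_b$. By \eqref{coer} and the Lax-Milgram lemma there is a unique $\phi=\mathcal Kf\in H^1$, orthogonal to all $Z_j$, with $\cL_*\phi=f+\sum\mathbf c_j\cdot Z_j$ in the weak sense, and $\|\phi\|_{H^1}+\sum|\mathbf c_j|\le C\|f\|$. Since $\|N_*\phi\|_b\le C\|\phi\|$, \eqref{agmon} gives $\|\mathcal Kf\|_{2,b}\le C\|f\|_b$.

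The equation to be solved is $\phi=-\mathcal K\big[S(W+\phi)-\cL_*\phi\big]$. The bracket equals $S(W)$ at $\phi=0$. Its derivative $N'(W+\phi)-N_*$ has norm at most $o(1)+C\|\phi\|_{2,b}$ by Lemma \ref{leN}. The contraction principle, with $\rho$ as a parameter, gives all claims.
\end{proof}

We now construct the exact profile and its adjoint kernel.

\begin{lemma}\label{leU}
The planar problem \eqref{S0} has a radial solution $U$, continuous in $\rho$, with $\|U-w\|_{2,2\gamma}=o(1)$. There is a vector field $Y$, equal to $z$ times a radial function, such that
\[
S_0'(U)^*Y=0,\qquad \|Y-\nabla w\|=o(1),\qquad \|Y\|_{2,\gamma}\le C .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{leT}, $\|S_0(w_*)\|_{2\gamma}=o(1)$. Apply Lemma \ref{leLS} in the plane with $b=2\gamma$ and $W=w_*$, and put $U=w_*+\phi$. By uniqueness $U$ is radial. Hence so is $\mathbf c_0\cdot Z_0$, which forces $\mathbf c_0=0$. Differentiating \eqref{S0} gives $S_0'(U)\nabla U=0$.

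By Lemma \ref{leN}, $S_0'(U)=\cL_\infty+o(1)$, so $\|S_0'(U)^*\nabla w\|=o(1)$. By \eqref{coer} and the Lax-Milgram lemma there is a unique $Y$ with $Y-\nabla w\perp Z_0$ for which the components of $S_0'(U)^*Y$ lie in the span of those of $Z_0$, and $\|Y-\nabla w\|_{H^1}=o(1)$. Pairing with $\nabla U$ shows that $S_0'(U)^*Y=0$, because the matrix $\la Z_0,\nabla U\ra$ is invertible. Uniqueness gives $Y(Oz)=OY(z)$ for every orthogonal matrix $O$, so $Y$ has the stated form. Finally, with
\[
V=T_0[U^2],\qquad F=U^2/V^2,
\]
the equation for $Y$ reads $(\Delta-m_0)Y=-2UY/V+2U\,T_0[FY]$. The right side is bounded in $L^2_\gamma$, so \eqref{agmon} applies.
\end{proof}

We return to the disk and take $b=\gamma$ from now on. Our approximate solution is $W=\sum_jU_j$. On $\Om_i$, the part of the inhibitor which the planar problem ignores is
\begin{equation}\label{h}
h_i(x)=\sum_j\int J_{ij}(x,x')\,U_j^2(x')\,dx'-\theta\int_{\R^2}U^2 .
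\end{equation}
The next lemma is the key estimate.

\begin{lemma}\label{leK}
We have $\|S(W)\|_\gamma\le C\k$. More precisely,
\begin{equation}\label{res}
S(W)=\sum_i\big[(m_0-m)U_i-F_ih_i\big]+O(\k^2)\quad\text{in }L^2_\gamma .
\end{equation}
Moreover, if $\|u-W\|_{2,\gamma}=O(\k)$, then
\begin{equation}\label{adj}
\|S'(u)^*Y_i\|=O(\k).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{J} and the definition of $\theta$,
\begin{equation}\label{HW}
T[W^2]=V(z)+h_i+O(\e^\infty),\qquad |h_i|\le C\k e^{\eta|z|}\qquad\text{on }\Om_i .
\end{equation}
Both $1/V$ and $1/T[W^2]$ are $O(e^{\eta|z|})$, so $1/T[W^2]=1/V-h_i/V^2+O(\k^2e^{5\eta|z|})$. Together with $S_0(U)=0$ this gives \eqref{res}. The bound on $S(W)$ follows from \eqref{m} and \eqref{HW}, since $\|U\|_{2,2\gamma}\le C$.

By Lemma \ref{leN} it suffices to prove \eqref{adj} for $u=W$. We have
\[
S'(W)^*Y_i=(\Delta-m)Y_i+\frac{2WY_i}{T[W^2]}-2W\,Tf,\qquad f=\frac{W^2Y_i}{T[W^2]^2}.
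\]
By \eqref{HW}, $f=(FY)_i+O(\k)$ in $L^2_\gamma$. The function $FY$ is odd, so it has integral zero. Hence \eqref{T1} shows that, up to $O(\k e^{\eta|z|})$, the function $Tf$ equals $T_0[FY](z)$ on $\Om_i$ and vanishes on the other $\Om_j$. With \eqref{m} and \eqref{HW} we get $S'(W)^*Y_i=(S_0'(U)^*Y)_i+O(\k)=O(\k)$ in $L^2$.
\end{proof}

Lemma \ref{leLS} now gives, for each $\rho$ allowed by \eqref{window}, a function $A$ with
\begin{equation}\label{A}
S(A)=\sum_j\mathbf c_j\cdot Z_j,\qquad \|A-W\|_{2,\gamma}\le C\k .
\end{equation}
By uniqueness, $A$ has all the symmetries of the polygon. Hence $\mathbf c_j=\mathbf c_0\zeta^j$ with $\mathbf c_0$ real and continuous in $\rho$.

\section{Existence II: The balance of forces}
We choose $\rho$ so that $\mathbf c_0=0$. The integrals which arise are computed as follows.

Let $u$ solve $\Delta u=\s^2u$ in $\Om_j$. Its angular Fourier components of order $0$ and $1$ about $q_j$ are
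\[
u(q_j)I_0(\s|z|)\qquad\text{and}\qquad \frac{2I_1(\s|z|)}{\s|z|}\,z\cdot\nabla u(q_j).
\]
Since $U$ and $F$ are radial and $Y$ is $z$ times a radial function, we obtain the exact identities
\begin{equation}\label{mv}
\int U_j^2\,u=\beta_1u(q_j),\qquad \int F_jY_j\,u=-\beta_2\nabla u(q_j),
\end{equation}
where
\[
\beta_1=\int\chi^2U^2I_0(\s|z|)\to\int w^2,\qquad
\beta_2=-\int\chi^2F\,(Y\cdot z)\frac{I_1(\s|z|)}{\s|z|}\to\frac13\int w^3 .
\]
Put $\beta=\beta_1\beta_2$ and $\alpha=-\frac12\mu''(0)\int\chi^2U\,(Y\cdot z)\to\frac12\mu''(0)\int w^2$. Thus $\alpha$ and $\beta$ have positive limits.

For the precursor we have $|\nabla^3m|\le C\e^3$, and therefore
\[
\nabla m(q_j)=\mu''(0)\e^2q_j+O(\k\delta),\qquad \nabla^2m(q_j)=\mu''(0)\e^2I+O(\e^2\delta).
\]
Since $UY$ is odd, Taylor's formula gives, for every vector $a$,
\begin{equation}\label{tay}
\int U_jY_j\,(m-m_0)=-\alpha\e^2q_j+O(\k\delta),\qquad \int U_jY_j\,(a\cdot\nabla m)=-\alpha\e^2a+O(\e^2\delta|a|).
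\end{equation}

Next, for $i\ne j$ let $r_{ij}=|q_i-q_j|$, $e_{ij}=(q_i-q_j)/r_{ij}$ and
\[
\omega_{ij}=\frac{\beta\xi\s^2}{2\pi}\,\frac{K_1(\s r_{ij})}{\s r_{ij}},\qquad t_{ij}=\frac{\beta\xi\s^2}{2\pi}\,K_2(\s r_{ij}).
\]
From $K_0'=-K_1$ and $K_0''-K_0'/r=K_2$ we get
\begin{equation}\label{der}
\beta\nabla\Gamma(q_i-q_j)=-\omega_{ij}(q_i-q_j),\qquad \beta\nabla^2\Gamma(q_i-q_j)=-\omega_{ij}I+t_{ij}\,e_{ij}e_{ij}^T .
\end{equation}
Write $\omega_j=\omega_{0j}$, $t_j=t_{0j}$ and
\[
\Lambda_l=\sum_{j=1}^{k-1}\omega_j\Big(1-\cos\frac{2\pi jl}k\Big).
\]
By \eqref{par}, $\xi\s^2L^{-3/2}e^{-L}=\e^2$. Hence, with a constant $c_*>0$ which depends only on $w$,
\begin{equation}\label{size}
\omega_1=(c_*+o(1))\,\e^2e^{L-\s s},\qquad t_1=(1+o(1))L\omega_1 .
\end{equation}
Non-adjacent vertices have $r_{ij}\ge\sqrt2\,s$, so for them $\omega_{ij}+t_{ij}=o(\e^2)$.

\begin{proof}[Proof of Theorem \ref{th1}]
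Write $S(A)-S(W)=\int_0^1S'(W+t(A-W))(A-W)\,dt$. Then \eqref{adj} and \eqref{A} give $\la S(A),Y_i\ra=\la S(W),Y_i\ra+O(\k^2)$. We insert \eqref{res} and apply \eqref{tay}, and then \eqref{mv} in both variables of $J_{ij}$. This yields
\[
\la S(A),Y_i\ra=\alpha\e^2q_i+\beta\sum_j\nabla_xJ_{ij}(q_i,q_j)+O(\k\delta).
\]
By \eqref{Gr}, $G^r$ contributes $O(\s D^2)=O(\k\delta)$. Also $\sum_{j\ne i}\omega_{ij}(q_i-q_j)=\Lambda_1q_i$. As $\k\le C\e^2\rho$, \eqref{der} gives
\begin{equation}\label{force}
(n+o(1))\,\mathbf c_0=\la S(A),Y_0\ra=\rho\big(\alpha\e^2-\Lambda_1+O(\e^2\delta)\big),\qquad n:=\|\partial_1w\|^2 .
\end{equation}
The ratio $\Lambda_1/\omega_1$ tends to a positive number which depends only on $k$. So by \eqref{size} we can fix $C_0$, depending only on $k$ and $\mu''(0)$, such that $\mathbf c_0$ has opposite signs at the two ends of \eqref{window}. By continuity, $\mathbf c_0=0$ for some $\rho$.

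For this $\rho$ we have $S(A)=0$. With $H=T[A^2]>0$, the pair $(A,H)$ is a classical steady state. Since $(-\Delta+m)A=A^2/H\ge0$, the maximum principle gives $A>0$. The asymptotic formulas follow from $\|A-w_*\|_{2,\gamma}=o(1)$, \eqref{agmon} and \eqref{T2}. Finally, $\e s=\sqrt D\,(L+O(1))=O(\delta)\to0$.
\end{proof}

From now on $\rho$ has this value. By \eqref{force},
\begin{equation}\label{bal}
\alpha\e^2=\Lambda_1+O(\e^2\delta).
\end{equation}

\section{Stability analysis I: From the eigenvalue problem to a matrix}
The linearisation of \eqref{GM} at the cluster leads to the Neumann problem
\begin{equation}\label{EP}
\Delta\phi-m\phi+\frac{2A}H\phi-\frac{A^2}{H^2}\psi=\lambda\phi,\qquad \Delta\psi-\s^2\psi+2\xi A\phi=\tau\s^2\lambda\psi .
\end{equation}
We fix the scale
\[
g=\e^2e^{-9L/20}.
\]
Because $\sqrt2-1<\frac9{20}<\frac12$, it satisfies
\begin{equation}\label{g}
\k^2\le\e^2\delta=o(g),\qquad g=o\big(\e^2e^{-(\sqrt2-1)L}\big).
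\end{equation}
Throughout this section $\re\lambda>-2g$. Let $P_\lambda=(-\Delta+\s^2(1+\tau\lambda))^{-1}$ and $\cL=S'(A)$. Eliminating $\psi=2\xi P_\lambda[A\phi]$ and using the resolvent identity, we rewrite \eqref{EP} as
\[
\cL(\lambda)\phi:=(\cL-\lambda+\cE_\lambda)\phi=0,\qquad \cE_\lambda\phi=2\xi\s^2\tau\lambda\,\frac{A^2}{H^2}\,P_0P_\lambda[A\phi].
\]

\begin{lemma}\label{leE}
On $L^2$ we have $\|\cE_\lambda\|\le C\xi|\lambda|$. There is $C_1$ such that all eigenvalues with $\re\lambda>-2g$ satisfy $|\lambda|<C_1$.
\end{lemma}

\begin{proof}
For $x'\in\bigcup\Om_j$ we have $\|G(\cdot,x')\|\le C\xi/\s$, by \eqref{Gr} and because $K_0(|\cdot|)\in L^2(\R^2)$. Minkowski's inequality gives $\|P_0f\|\le C\s^{-1}\|f\|_\gamma$, the part of $f$ outside $\bigcup\Om_j$ again being negligible. By the spectral theorem, $\|P_\lambda f\|\le2\|P_0f\|$. Hence
\[
|\la\cE_\lambda\phi,v\ra|\le C\xi\s^2|\lambda|\,\|P_0[A\phi]\|\,\|P_0[A^2H^{-2}v]\|\le C\xi|\lambda|\,\|\phi\|\,\|v\| .
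\]
If $\cL(\lambda)\phi=0$ and $\|\phi\|=1$, then $\lambda+\int(|\nabla\phi|^2+m|\phi|^2)=\la(N'(A)+\cE_\lambda)\phi,\phi\ra$. The integral exceeds $4g$, so the left side has modulus at least $|\lambda|$. Thus $|\lambda|\le C+C\xi|\lambda|$.
\end{proof}

For $a=(a_0,\dots,a_{k-1})\in(\R^2)^k$ define the translation mode $\Phi_a=\sum_j\chi_j\,a_j\cdot\nabla A$. Let $Q$ be the real symmetric $2k\times2k$ matrix with quadratic form
\begin{equation}\label{Q}
a\cdot Qa=\Lambda_1\sum_j|a_j|^2-\sum_{i<j}\omega_{ij}|a_i-a_j|^2+\sum_{i<j}t_{ij}\big(e_{ij}\cdot(a_i-a_j)\big)^2 .
\end{equation}
We extend both $\Phi_a$ and $Qa$ linearly to $a\in\mathbb C^{2k}$.

\begin{lemma}\label{lePhi}
For $|a|=1$ we have
\[
\la\Phi_a,Y_i\ra=na_i+o(1),\qquad\|\cL\Phi_a\|=O(\k),\qquad \la\cL\Phi_a,Y_i\ra=-(Qa)_i+O(\e^2\delta).
\]
\end{lemma}

\begin{proof}
The first claim holds because $\nabla A$ and $Y_i$ are $o(1)$-close to $Z_i$ in $L^2(\Om_i)$. Differentiating $S(A)=0$ gives $(\Delta-m+2A/H)\nabla A=A\nabla m+A^2H^{-2}\nabla H$. Hence, up to $O(\e^\infty)$ in $L^2$,
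\[
\cL\Phi_a=\sum_i\chi_i\Big[(a_i\cdot\nabla m)A+\frac{A^2}{H^2}\big(a_i\cdot\nabla H-T[2A\Phi_a]\big)\Big].
\]
Up to errors of the same kind, $H=\sum_jT[\chi_j^2A^2]$ in $H^2$ and $2A\Phi_a=\sum_ja_j\cdot\nabla(\chi_j^2A^2)$. We integrate by parts. The self-interaction $\Gamma(x-x')$ cancels exactly, since it is translation invariant. So on $\Om_i$, up to $O(\e^\infty)$ in $L^2$,
\[
a_i\cdot\nabla H-T[2A\Phi_a]=\sum_j\int(a_i\cdot\nabla_x+a_j\cdot\nabla_{x'})J_{ij}(x,x')\,(\chi_j^2A^2)(x')\,dx' .
\]
By \eqref{m} and \eqref{J}, both $\nabla m$ and $\nabla J_{ij}$ carry a factor $\k$. Thus $\|\cL\Phi_a\|=O(\k)$.

By \eqref{A} and \eqref{HW}, the functions $\chi_iA$, $\chi_i^2A^2$ and $\chi_iA^2/H^2$ differ from $U_i$, $U_i^2$ and $F_i$ by $O(\k)$ in $L^2_\gamma$. Making these replacements and using \eqref{mv}, we get in $L^2$
\[
\cL\Phi_a=\sum_i\Big[(a_i\cdot\nabla m)U_i+\beta_1F_i\sum_j(a_i\cdot\nabla_x+a_j\cdot\nabla_{x'})J_{ij}(x,q_j)\Big]+O(\k^2).
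\]
Pair this with $Y_i$ and use \eqref{tay} and \eqref{mv}. By \eqref{Gr}, $G^r$ contributes $O(\s^2D^2)=O(\e^2\delta)$. Therefore
\[
\la\cL\Phi_a,Y_i\ra=-\alpha\e^2a_i-\beta\sum_{j\ne i}\nabla^2\Gamma(q_i-q_j)(a_i-a_j)+O(\e^2\delta).
\]
By \eqref{der} and \eqref{bal} this is the last claim.
\end{proof}

\begin{proposition}\label{prM}
On $\{\re\lambda>-2g,\ |\lambda|<2C_1\}$ there is an analytic $2k\times2k$ matrix $M(\lambda)$ whose kernel is isomorphic to that of $\cL(\lambda)$, and which satisfies, uniformly in $\lambda$,
\begin{equation}\label{M}
M(\lambda)=-Q-n\lambda I+o(g+|\lambda|).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the subspace of $H^1(\Om)$ orthogonal to all $Y_j$. By Lemma \ref{lePhi}, every $\phi\in H^1$ has a unique decomposition $\phi=\Phi_a+\phi'$ with $\phi'\in\mathcal H$. We have $\cL+\cE_\lambda=\cL_*+o(1)$, $Y_j=Z_j+o(1)$ and $\re\lambda>-o(1)$. So \eqref{coer} shows that $-\cL(\lambda)$ is uniformly coercive on $\mathcal H$.

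Hence for each $a$ there is a unique $\phi'\in\mathcal H$, linear in $a$ and analytic in $\lambda$, such that $\cL(\lambda)(\Phi_a+\phi')$ lies in the span of the components of the $Y_j$. By Lemmas \ref{leE} and \ref{lePhi},
\[
\|\phi'\|\le C\|\cL(\lambda)\Phi_a\|\le C(\k+|\lambda|)|a| .
\]
Define $(M(\lambda)a)_i=\la\cL(\lambda)(\Phi_a+\phi'),Y_i\ra$. Then $a\mapsto\Phi_a+\phi'$ maps the kernel of $M(\lambda)$ bijectively onto that of $\cL(\lambda)$. Since $\la\phi',Y_i\ra=0$,
\[
(M(\lambda)a)_i=\la\cL\Phi_a,Y_i\ra-\lambda\la\Phi_a,Y_i\ra+\la\phi',\cL^*Y_i\ra+\la\cE_\lambda(\Phi_a+\phi'),Y_i\ra .
\]
The first two terms are given by Lemma \ref{lePhi}. The third is $O(\k^2+\k|\lambda|)|a|$ by \eqref{adj}, and the fourth is $O(\xi|\lambda|)|a|$. With \eqref{g} we obtain \eqref{M}.
\end{proof}

\section{Stability analysis II: The sign of the matrix $Q$}

\begin{lemma}\label{leQ}
For $2\le k\le4$, zero is a simple eigenvalue of $Q$, and all other eigenvalues are at least $c\e^2e^{-(\sqrt2-1)L}$. For $k\ge5$, $Q$ has an eigenvalue below $-c\e^2$.
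\end{lemma}

\begin{proof}
Regard each real vector $a_j\in\R^2$ as a complex number and write $a_j=\sum_l\hat a_l\zeta^{jl}$, with $l$ taken modulo $k$. By Parseval's identity, \eqref{Q} becomes
\begin{equation}\label{QF}
a\cdot Qa=k\sum_l(\Lambda_1-\Lambda_l)|\hat a_l|^2+\sum_{i<j}t_{ij}\big(e_{ij}\cdot(a_i-a_j)\big)^2 .
\end{equation}
Here $\Lambda_0=0$ and $\Lambda_{-1}=\Lambda_1$. By \eqref{size}, $\omega_1$ and $\Lambda_1$ are comparable to $\e^2$, and $t_1/\omega_1\to\infty$. The form vanishes on the rotation $a_j=\ii\zeta^j$.

\emph{The cases $k=2,3$.} The first sum in \eqref{QF} is $k\Lambda_1|\hat a_0|^2$, so
\[
a\cdot Qa\ge c\e^2\Big(|\hat a_0|^2+\sum_{i<j}\big(e_{ij}\cdot(a_i-a_j)\big)^2\Big).
\]
The form in brackets does not depend on $\e$ or $D$. A segment and a triangle are infinitesimally rigid, so it vanishes only on the rotations about the origin.

\emph{The case $k=4$.} Here $\Lambda_1=2\omega_1+2\omega_2$ and $\Lambda_2=4\omega_1$. For the four sides and the two diagonals we have
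\begin{align*}
e_{j+1,j}\cdot(a_{j+1}-a_j)&=\sqrt2\,\big(\re\hat a_1+\re((1+\ii)\,\ii^j\hat a_2)-(-1)^j\im\hat a_3\big),\\
e_{j,j+2}\cdot(a_j-a_{j+2})&=2\big(\re\hat a_1+(-1)^j\re\hat a_3\big).
\end{align*}
Therefore
\[
\tfrac18\,a\cdot Qa=\tfrac12\Lambda_1|\hat a_0|^2+(t_1+t_2)(\re\hat a_1)^2+(t_1-\omega_1+\omega_2)|\hat a_2|^2+t_1(\im\hat a_3)^2+t_2(\re\hat a_3)^2 .
\]
Only the rotation $\im\hat a_1$ is absent. All coefficients are positive, and the smallest is $t_2$. Since $r_{02}=\sqrt2\,s$, we have $t_2\ge c\e^2Le^{-(\sqrt2-1)L}$.

\emph{The case $k\ge5$.} Take
\[
a_j=\ii(\zeta-1)\Big(\frac{\zeta^{3j}}{\zeta^3-1}+\frac{\zeta^{-j}}{\zeta^{-1}-1}\Big).
\]
Then $a_{j+1}-a_j=2\ii\cos(4\pi j/k)\,(\zeta^{j+1}-\zeta^j)$ is perpendicular to the $j$th side. So the sides contribute nothing to the last sum in \eqref{QF}, and the other pairs contribute $o(\e^2)$. Hence $a\cdot Qa=k(\Lambda_1-\Lambda_3)|\hat a_3|^2+o(\e^2)$, and
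\[
\Lambda_3-\Lambda_1=4\omega_1\sin\frac{2\pi}k\sin\frac{4\pi}k+o(\e^2)\ge c\e^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Suppose that $\lambda_0\in[-g,(4k+1)g]$ has distance at least $g$ from the spectrum of $-Q/n$, and put $\mathcal R=\{\re\lambda>\lambda_0,\ |\lambda|<C_1\}$. Since $Q$ is symmetric and $Q=o(1)$,
\[
\|(Q+n\lambda I)^{-1}\|\le\frac{C}{g+|\lambda|}\qquad\text{on }\partial\mathcal R .
\]
By \eqref{M}, every convex combination of $M(\lambda)$ and $-Q-n\lambda I$ is invertible on $\partial\mathcal R$. By the argument principle, the number of zeros of $\det M$ in $\mathcal R$ equals the number of eigenvalues of $-Q/n$ in $\mathcal R$, both counted with multiplicity.

Let $k\ge5$. One of the $2k+1$ numbers $g,3g,\dots,(4k+1)g$ is an admissible $\lambda_0$, because $Q$ has only $2k$ eigenvalues. By Lemma \ref{leQ}, $\mathcal R$ contains an eigenvalue of $-Q/n$. So it contains an eigenvalue of \eqref{EP}, and the cluster is unstable.

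Let $2\le k\le4$. By Lemma \ref{leQ} and \eqref{g}, we may take $\lambda_0=-g$, and $\det M$ has exactly one zero in $\mathcal R$, which is simple. The angular derivative $\Theta=x^\perp\cdot\nabla A\not\equiv0$ satisfies $\cL(0)\Theta=0$, so this zero is $\lambda=0$. In view of Lemma \ref{leE}, all other eigenvalues satisfy $\re\lambda\le-g$.

As the zero is simple, the kernel of $M(0)$ is one-dimensional. A generalised eigenfunction would give $\cL(\lambda)(\Theta+\lambda\phi_1)=O(\lambda^2)$ as $\lambda\to0$, for some $\phi_1$. Then $M(\lambda)(a+\lambda a')=O(\lambda^2)$ with $a\ne0$, and $\det M$ would have a double zero. Hence the eigenvalue $0$ is simple, and the cluster is linearly stable.
\end{proof}

\section{Discussion}
The threshold at four spikes has a geometric explanation. Changing the length of a side costs energy of order $\e^2L$, whereas the precursor acts at order $\e^2$. A segment or a triangle cannot be deformed without changing a side. A polygon with five or more sides can, and the deformation in Lemma \ref{leQ} lowers its energy. A square can be sheared into a rhombus, but by the parallelogram law this leaves $\sum|q_j|^2$ unchanged. Its stability is therefore decided by the repulsion along the diagonals. This has relative size about $e^{-(\sqrt2-1)L}$, which exceeds our relative error $\delta\le Le^{-L/2}$.

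Polygons with an additional central spike are sketched in \cite[Section 7]{wwy}. They are not part of the two theorems proved here, and we add only an observation on the analogue of \eqref{Q}. For $k\le5$ the spokes dominate, and the balance of forces makes the coefficient of $\sum|a_j|^2$ equal, to leading order, to their common weight $\omega$. Take $v\perp q_0$, move $q_0$ by $-kv$ and move all other spikes by $v$. No spoke is stretched, and the form has the leading value $-(k+1)\omega|v|^2<0$. This suggests that the stability asserted in \cite{wwy} for these configurations should be re-examined. We have not carried out the reduction in that case and claim no theorem about it.

\end{document}
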